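\documentclass[12pt]{article}
\usepackage[scale=0.8]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\fB}{\mathfrak B}
\newcommand{\one}{\mathbf 1}
\newcommand{\ind}{\mathrel{\perp\mkern-10mu\perp}}
\newcommand{\Seg}{\mathrm{Seg}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GL}{GL}

\title{A Classification of Toric Conditional Independence Models\\ with Applications to Graphical Models}
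\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all conditional independence models for discrete random variables that are toric after a linear change of variables. They are in bijection with families of sets satisfying a combinatorial condition that does not involve the numbers of states. Each of them is log-linear in an explicit basis of marginal probabilities. The proof recovers this basis from the subspaces that are stable under the symmetry Lie group of the model. As applications, we classify the toric models of maximal ancestral graphs and of chain graphs.
\end{abstract}

\section{Introduction}

Which statistical models become toric after a linear change of variables? For conditional independence models of discrete variables there are two classical sources of examples. Undirected graphical models are toric in the joint probabilities \cite{GMS}, and marginal independence models are toric in M\"obius coordinates \cite{BPS,DR,PS}. Negative answers are harder to obtain, because every linear change of variables must be ruled out. Nicklasson found the first non-toric Bayesian network \cite{Nic}. Maraj and Pal \cite{MP} then turned the symmetry Lie group of a variety into a general obstruction, with the classification of toric statistical models as their goal. Their approach now yields algorithms that test one model at a time \cite{BDGMM,KV}. This paper carries out the classification for all discrete conditional independence models.

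Let $X_1,\dots,X_n$ be random variables, where $X_v$ has states $0,\dots,r_v-1$ and $r_v\geq2$. For a list $J$ of statements $A\ind B\mid K$, the model $\cM_J$ consists of the strictly positive distributions that satisfy $J$. We call it \emph{toric} if its homogeneous vanishing ideal is prime and is generated by binomials after a complex linear change of variables. The \emph{null family} of $J$ is
\[
\cN(J)=\bigcup_{(A\ind B\mid K)\in J}\{T\subseteq A\cup B\cup K \ :\ T\cap A\neq\emptyset,\ T\cap B\neq\emptyset\}.
\]
In Definition~\ref{def:coherent} we single out the \emph{coherent} null families. Coherence is a condition on sets alone, and it is decided by computing connected components of certain graphs. The same computation produces a \emph{context map} $\sigma$, which assigns a set of variables to every set of variables. For a joint state $x$ write $\supp x=\{v: x_v\neq0\}$.

\begin{theorem}[see also Theorem~\ref{thm:main2}]\label{thm:main}
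For any $r_1,\dots,r_n\geq2$, the assignment $\cM_J\mapsto\cN(J)$ is a bijection from the toric conditional independence models onto the coherent null families. The model of a coherent family $\cN$ with context map $\sigma$ consists of the positive distributions for which there are $t_{T,x_T}>0$ with
\begin{equation}\label{eq:param}
P\bigl(X_v=x_v\text{ for all }v\in\supp x\cup\sigma(\supp x)\bigr)=\prod_{T\subseteq\supp x,\ T\notin\cN}t_{T,x_T}\qquad\text{for all }x.
\end{equation}
The probabilities on the left form a linear coordinate system.
\end{theorem}

So marginal probabilities are the only coordinates that are ever needed. If $\sigma(T)$ is always the set of all variables, \eqref{eq:param} is the Hammersley--Clifford factorization. If $\sigma(T)$ is always empty, it is the M\"obius parametrization of marginal independence. In general, $\sigma$ need not be constant (Example~\ref{ex:nonconstant}).

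The answer is simpler for graphical models. A \emph{two-layer graph} has a set $S$ of vertices such that edges inside $S$ are undirected, edges between $S$ and its complement point away from $S$, and all other edges are bidirected.

\begin{theorem}\label{thm:graphs}
The following hold for any $r_1,\dots,r_n\geq2$.
\begin{enumerate}
\item A conditional independence model that satisfies the composition axiom is toric if and only if it is the model of a two-layer graph.
\item The model of a maximal ancestral graph is toric if and only if no vertex is the middle of both an unshielded collider and an unshielded non-collider.
\item The model of a Lauritzen--Wermuth--Frydenberg chain graph is toric if and only if the condition in (2) holds and there is no induced path $a\to v_1-\dots-v_k\leftarrow b$ with $k\geq2$.
\end{enumerate}
The toric models in (2) and (3) are models of two-layer graphs.
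\end{theorem}

We never compute a vanishing ideal. Every conditional independence variety contains the Segre variety of product distributions. In the toric case this forces the variety to have only finitely many maximal matrices of linear forms of rank one, so its connected symmetry group preserves each of them. Comparing these matrices with their images under relabelings of the states produces $\sigma$.

\medskip
\textbf{The structure of the paper.} Section~\ref{sec:prelim} fixes notation, interprets the null family as a conormal space, and reviews earlier work. Section~\ref{sec:blocks} defines coherence and constructs the toric models. Section~\ref{sec:groups} shows that there are no others and proves Theorem~\ref{thm:main}. Section~\ref{sec:applications} proves Theorem~\ref{thm:graphs} and ends with a discussion.

\section{Preliminaries}\label{sec:prelim}

The following notation is used throughout.
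\begin{itemize}
\item $[n]=\{1,\dots,n\}$, $\Omega_v=\{0,\dots,r_v-1\}$, $\Omega_A=\prod_{v\in A}\Omega_v$ and $\Omega=\Omega_{[n]}$.
\item $F$ is the space of complex functions on $\Omega$, and $F_A$ is the subspace of functions of $x_A$. Thus $F=\bigotimes_vF_v$. We write $f\otimes f'$ for a product of functions of disjoint sets of variables.
\item Each $f\in F$ is regarded as the linear form $p\mapsto\E_pf=\sum_xf(x)p(x)$ on $\C^\Omega$.
\item For $c\in\Omega_D$, the \emph{cylinder function} $\one_c\in F_D$ is the indicator of the event $X_D=c$.
\item $\Gamma$ is the group that permutes the states of each variable separately. The $\Gamma$-translates of $\one_c$ span $F_D$.
\end{itemize}

\textbf{Conditional independence models.} In a statement $A\ind B\mid K$, the three subsets of $[n]$ are disjoint and $A,B$ are nonempty. A distribution $p$ satisfies it if, for each $c\in\Omega_K$, the bilinear form
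\begin{equation}\label{eq:ci}
F_A\times F_B\to\C,\qquad (f,f')\mapsto\E_p(f\otimes f'\otimes\one_c)
\end{equation}
has rank at most one. The $2\times2$ minors of these forms, for all statements in $J$, generate the \emph{conditional independence ideal} $I_J$. Let $V_J\subseteq V(I_J)$ be the Zariski closure of the cone over $\cM_J$. It is $\Gamma$-invariant, and $\cM_J$ is the set of positive distributions in it. A statement is \emph{valid} on a model if every distribution in the model satisfies it. We use the standard rules of symmetry, decomposition, weak union, contraction and intersection, all of which hold for positive distributions \cite[Section~3.1]{Lau}.

\medskip
\textbf{The Segre variety.} Let $\Seg\subseteq\C^\Omega$ be the cone of tensors $p_1\otimes\dots\otimes p_n$. Multiples of positive product distributions are Zariski dense in it, so $\Seg\subseteq V_J$. Restricting $f\in F$ to $\Seg$ gives a multilinear polynomial $\hat f(p_1,\dots,p_n)$. This identifies $F$ with the space of multilinear polynomials, and likewise $F_A$ with the multilinear polynomials in the $p_v$, $v\in A$. In particular, $\Seg$ lies in no hyperplane. A nonzero $\hat f$ is squarefree, and in any factorization of $\hat f$ the factors are multilinear in disjoint sets of the vectors $p_v$.

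\medskip
\textbf{Null families.} Let $q$ be a positive product distribution. Put $F_v^q=\{f\in F_v:\E_qf=0\}$ and $F_T^q=\bigotimes_{v\in T}F_v^q$. Then $F=\bigoplus_{T\subseteq[n]}F_T^q$, and the summands are orthogonal for the form $\E_q(ff')$. We call the part of $f$ in $F^q_T$ its \emph{$T$-component at $q$}. For a family $\cN$ of subsets of $[n]$, set
\[
F_\cN^q=\bigoplus_{T\in\cN}F_T^q,\qquad d(\cN)=\dim F/F^q_\cN=\sum_{T\notin\cN}\ \prod_{v\in T}(r_v-1).
\]

\begin{lemma}\label{lem:tangent}
The differentials at $q$ of the polynomials in $I_J$ span $F^q_{\cN(J)}$. The same is true for $I(V_J)$. In particular, $\cN(J)$ depends only on the model $\cM_J$.
\end{lemma}

\begin{proof}
Choose bases of $F_A$ and $F_B$ consisting of $1$ and functions of mean zero. At $q$, the matrix of \eqref{eq:ci} has exactly one nonzero entry. So the differentials of its minors span the same space as the forms $f\otimes f'\otimes\one_c$ with $\E_qf=\E_qf'=0$. Summing over $c$ and over $J$ gives $F^q_{\cN(J)}$.

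Now let $T\notin\cN(J)$, let $f\in F_T^q$ be real, and consider $(1+\varepsilon f)q$ for small real $\varepsilon$. This positive measure satisfies every statement $A\ind B\mid K$ of $J$. Indeed, if $T\not\subseteq A\cup B\cup K$, its marginal on $A\cup B\cup K$ equals that of $q$. Otherwise $T$ misses $A$ or $B$, and that set of variables is independent of all the others. Hence $fq$ is tangent to $V_J$ at $q$. A linear form that kills all these vectors lies in $F^q_{\cN(J)}$.
\end{proof}

\textbf{Toric varieties and symmetry Lie groups.} Let $V\subseteq\C^\Omega$ be an irreducible cone that lies in no hyperplane. Write $\langle f\rangle\in\C[V]$ for the restriction of $f\in F$. The cone is \emph{toric} if $I(V)$ is binomial after a linear change of variables. By \cite[Section~2]{ES}, this means that $F$ has a basis $b_1,\dots,b_m$ such that
\begin{equation}\label{eq:toric}
\C[V]=\C[t^{a_1},\dots,t^{a_m}]\subseteq\Lambda=\C[t_1^{\pm1},\dots,t_d^{\pm1}],\qquad\langle b_i\rangle=t^{a_i},
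\end{equation}
where $d=\dim V$ and the $a_i$ are distinct and generate $\Z^d$. We do not assume normality. The points of $V$ at which no $b_i$ vanishes form one orbit of the torus, and they are smooth points. The \emph{symmetry Lie group} of $V$ is $G_V=\{g\in\GL(\C^\Omega):gV=V\}$ \cite{MP}. It acts on $F$, on $\C[V]$ and on the function field $\C(V)$, and it contains the torus.

\medskip
\textbf{Relevant literature.}
\begin{itemize}
\item Drton and Richardson \cite{DR} introduced M\"obius coordinates for bidirected graphs. Their logarithmic expansion is the log-mean linear parametrization of \cite{RLL}. Boege, Petrovi\'c and Sturmfels \cite{BPS} treated marginal independence models of simplicial complexes, and Ponce-Carri\'on and Sullivant \cite{PS} proved that all marginal independence models are toric. Proposition~\ref{prop:construction} extends these constructions.
\item Two-layer graphs are special regression graphs \cite{WS}. Drton \cite{Drt} parametrizes multivariate regression chain graphs by conditional M\"obius parameters, which are close to the case of constant $\sigma$.
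\item G\"orgen, Maraj and Nicklasson \cite{GMN} and Nicklasson \cite{Nic} give sufficient conditions for staged trees and Bayesian networks to be toric. The non-toric example in \cite{Nic} rests on quadrics of rank at most four, which are the minors of the matrices in Section~\ref{sec:groups}.
\item Kahle and Vill \cite{KV} complete the test of \cite{MP} to a decision procedure for a given ideal. Biaggi, Draisma, Gesmundo, Maraj and Mi\v{s}inov\'a \cite{BDGMM} compute the symmetry Lie algebra from a parametrization.
\item Evans \cite{Eva} computes tangent spaces of graphical models at the uniform distribution in the manner of Lemma~\ref{lem:tangent}. For ancestral graphs, the sets outside the null family are the parametrizing sets of Hu and Evans \cite{HE}.
\item Proposition~\ref{prop:pairs} is in the spirit of the descriptions of automorphisms of toric varieties and polytopal algebras through divisor classes \cite{BG,Cox}.
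\end{itemize}

\section{Blocks and Context Maps}\label{sec:blocks}

\textbf{Blocks.} The statements $1\ind2$ and $1\ind3$ do not imply $1\ind\{2,3\}$, but their matrices combine into a single matrix of rank one. Blocks record such combinations.

\begin{definition}
A \emph{block} is a triple $\beta=(\Delta_1,\Delta_2,K)$, where $\Delta_1,\Delta_2$ are simplicial complexes with nonempty vertex sets $A_1,A_2$, and $A_1,A_2,K$ are disjoint subsets of $[n]$. It stands for the list of all statements $T_1\ind T_2\mid K$ with $\emptyset\neq T_i\in\Delta_i$. A \emph{face} of $\beta$ is a set
\[
T=T_1\cup T_2\cup T_3,\qquad T_1\in\Delta_1,\quad T_2\in\Delta_2,\quad T_3\subseteq K,
\]
where any of the parts may be empty. The face is \emph{mixed} if $T_1$ and $T_2$ are nonempty.
\end{definition}

The null family $\cN(\beta)$ is the set of mixed faces. A single statement is regarded as a block whose two complexes are simplices. A set $\fB$ of blocks is regarded as a list of statements, so $\cM_\fB$, $V_\fB$ and $\cN(\fB)$ are defined.

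Write $\beta\leq\beta'$ if $\Delta_1\subseteq\Delta_1'$, $\Delta_2\subseteq\Delta_2'$, and every face of $\beta$ is a face of $\beta'$. This is a partial order. If in addition $K'\subseteq K$, we say that $\beta'$ \emph{entails} $\beta$. In that case each statement $T_1\ind T_2\mid K$ of $\beta$ follows by weak union from the statement
\[
T_1\cup(K\cap A_1')\ \ind\ T_2\cup(K\cap A_2')\mid K'
\]
of $\beta'$. For a null family $\cN$, an \emph{$\cN$-block} is a block with $\cN(\beta)\subseteq\cN$. Let $\fB(\cN)$ be the set of maximal $\cN$-blocks. Every statement of $J$ is an $\cN(J)$-block, so the null family of $\fB(\cN)$ is $\cN$.

\medskip
\textbf{Context maps.} A \emph{context map} is any map $\sigma\colon2^{[n]}\to2^{[n]}$.

\begin{definition}\label{def:coherent}
A block $\beta$ is \emph{compatible} with $\sigma$ if every face $T=T_1\cup T_2\cup T_3$ satisfies
\begin{enumerate}
\item[(C1)] $T\cup\sigma(T)$ is a face of $\beta$;
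\item[(C2)] $\sigma(T)=(\sigma(T_1)\cap A_1)\cup(\sigma(T_2)\cap A_2)\cup K$.
\end{enumerate}
A null family $\cN$ is \emph{coherent} if some context map is compatible with all blocks in $\fB(\cN)$. Any such map is called a context map of $\cN$.
\end{definition}

Taking $T=\emptyset$ shows that a compatible block satisfies
\begin{equation}\label{eq:sandwich}
K\subseteq\sigma(\emptyset)\subseteq A_1\cup A_2\cup K.
\end{equation}

There is no need to search for $\sigma$. For each $v\in[n]$ form a graph $H_v$ whose vertices are the subsets of $[n]$. Join $T$ to $T\cap A_i$ whenever $T$ is a face of a maximal $\cN$-block with $v\in A_i$. Mark all faces of the maximal $\cN$-blocks with $v\in K$. Let $\sigma_0(T)$ be the set of those $v$ for which the component of $T$ in $H_v$ contains a marked set.

\begin{proposition}\label{prop:test}
A null family $\cN$ is coherent if and only if $\sigma_0$ satisfies \textup{(C1)} for all blocks in $\fB(\cN)$. In that case $\sigma_0$ is a context map of $\cN$.
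\end{proposition}

\begin{proof}
Let $\sigma$ be a context map of $\cN$. By (C2), the condition $v\in\sigma(T)$ holds for marked sets and is constant on the components of $H_v$. So $\sigma_0(T)\subseteq\sigma(T)$ for all $T$, and $\sigma_0$ inherits (C1). Conversely, (C1) gives $\sigma_0(T)\subseteq A_1\cup A_2\cup K$ for each face $T$, and then (C2) holds by construction.
\end{proof}

\textbf{Toric coordinates.} Given $\sigma$ and $x\in\Omega$, let $e_x$ be the cylinder function of the event
\[
X_v=x_v\ \text{ for all }v\in\supp x\cup\sigma(\supp x).
\]
This event contains $x$, and its other elements have strictly larger support. By triangularity, the $e_x$ form a basis of $F$.

\begin{proposition}\label{prop:construction}
Let $\fB$ be a set of blocks compatible with $\sigma$, and let $\cN=\cN(\fB)$. Then $\cM_\fB$ is the set of positive distributions of the form \eqref{eq:param}, and $V_\fB$ is toric of dimension $d(\cN)$.
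\end{proposition}

\begin{proof}
For positive $p$ put $\theta(x)=\log\E_pe_x$. M\"obius inversion gives a unique expansion
\[
\theta(x)=\sum_{T\subseteq\supp x}\lambda_T(x_T).
\]
Let $\beta$ be any block. If $\supp x$ is a face of $\beta$, write $x=(y,z,c)$ with $y\in\Omega_{A_1}$, $z\in\Omega_{A_2}$, $c\in\Omega_K$, and omit the remaining zero entries. Then
\begin{equation}\label{eq:difference}
\theta(y,z,c)-\theta(y,0,c)-\theta(0,z,c)+\theta(0,0,c)=\sum_{T\subseteq\supp x,\ T\in\cN(\beta)}\lambda_T(x_T).
\end{equation}
By induction on $|T|$, the positive matrices $(\E_pe_{(y,z,c)})_{y,z}$ have rank one for all $c$ if and only if $\lambda_T=0$ for all $T\in\cN(\beta)$.

Now suppose that $\beta$ is compatible with $\sigma$. By (C2),
\[
e_{(y,z,c)}=e^1_y\otimes e^2_z\otimes\one_c,
\]
where $e_y^1$ prescribes $X_v=y_v$ on $\supp y\cup(\sigma(\supp y)\cap A_1)$, and $e^2_z$ is defined similarly. By (C1), $e^1_y$ lies in $F_{\Delta_1}=\sum_{T\in\Delta_1}F_T$. These functions are linearly independent by triangularity. Their number is $\sum_{T\in\Delta_1}\prod_{v\in T}(r_v-1)=\dim F_{\Delta_1}$, so they form a basis of $F_{\Delta_1}$. The same holds for $\Delta_2$. So the matrices above have rank one exactly when
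\[
\E_p(f\otimes f'\mid X_K=c)=\E_p(f\mid X_K=c)\,\E_p(f'\mid X_K=c)
\]
for all $f\in F_{\Delta_1}$, $f'\in F_{\Delta_2}$ and $c$. By bilinearity, this says that $p$ satisfies $\beta$.

Thus $\cM_\fB$ is cut out by $\lambda_T=0$ for $T\in\cN$, which is \eqref{eq:param}. The positive multiples of its points correspond to an open set of parameters in $\mathbb R_{>0}^{d(\cN)}$. This set is nonempty, since $\cM_\fB$ contains the positive product distributions. Hence $V_\fB$ is the closure of the image of the injective monomial map \eqref{eq:param} on the complex torus of dimension $d(\cN)$.
\end{proof}

\begin{example}\label{ex:nonconstant}
Let $J=\{1\ind2\mid5,\ 3\ind4,\ 5\ind4\}$, so that $\cN(J)=\{12,125,34,45\}$. Up to exchanging the two complexes, the maximal blocks are the statement $1\ind2\mid5$ and the block with $K=\emptyset$ in which $\Delta_1$ consists of the two isolated vertices $3,5$ and $\Delta_2$ is the vertex $4$. We find $\sigma_0(T)=\{5\}$ if $T\subseteq125$ or $T\subseteq45$, and $\sigma_0(T)=\emptyset$ otherwise. Condition (C1) holds, so $\cM_J$ is toric. For binary variables, it is defined by the condition that the matrices
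\[
\begin{pmatrix}p_{++++c}&p_{+1++c}\\p_{1+++c}&p_{11++c}\end{pmatrix}\ (c=0,1),\qquad
\begin{pmatrix}p_{++++0}&p_{++++1}&p_{++1++}\\p_{+++10}&p_{+++11}&p_{++11+}\end{pmatrix}
\]
have rank one, where $+$ denotes summation. No constant map is compatible with both blocks: its value would contain $5$, while $\{3\}$ is a face of the second block and $\{3,5\}$ is not.
\end{example}

\section{Symmetry Lie Groups of Toric Models}\label{sec:groups}

Fix a list $J$ and put $\cN=\cN(J)$. Up to and including Proposition~\ref{prop:converse}, $V\subseteq\C^\Omega$ is an irreducible cone with the following properties.
\begin{enumerate}
\item[(V1)] $V$ is toric, with notation as in \eqref{eq:toric}.
\item[(V2)] $\Seg\subseteq V\subseteq V(I_J)$, and $V$ is $\Gamma$-invariant.
\item[(V3)] At each positive product distribution $q$, the differentials of $I(V)$ span $F^q_\cN$.
\end{enumerate}
If $\cM_J$ is toric, then $V=V_J$ has these properties by Lemma~\ref{lem:tangent}.

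Let $G$ be the identity component of $G_V$. Call a subspace of $F$ \emph{stable} if $G$ preserves it. The torus acts on $b_1,\dots,b_m$ by distinct characters, so each stable subspace is spanned by some of the $b_i$. Therefore \emph{intersection distributes over sums of stable subspaces}. Also, $\Gamma\subseteq G_V$ normalizes $G$, so $\Gamma$-translates of stable subspaces are stable.

\medskip
\textbf{Matrices of rank one.} Restriction from $V$ to $\Seg$ sends $t^{a_i}$ to $\hat b_i\neq0$. Since $\Lambda$ is the localization of $\C[V]$ at the $t^{a_i}$, restriction extends to a ring homomorphism $\rho$ from $\Lambda$ to the field of rational functions in $p_1,\dots,p_n$. It satisfies $\rho\langle f\rangle=\hat f$.

\begin{lemma}\label{lem:lattice}
The only points of $\Z^d$ in the convex hull of $a_1,\dots,a_m$ are $a_1,\dots,a_m$.
\end{lemma}

\begin{proof}
Let $a$ be such a point. Write $ka=\sum k_ia_i$ with integers $k_i\geq0$ and $k=\sum k_i>0$. Then $\rho(t^a)^k=\prod\hat b_i^{k_i}$. The $\hat b_i$ are squarefree, so an irreducible polynomial $\varphi$ occurs on the right with multiplicity $\sum_{\varphi\mid\hat b_i}k_i$. This number is divisible by $k$, so it is $0$ or $k$. Hence all $\hat b_i$ with $k_i>0$ have the same irreducible factors and are proportional. They are also linearly independent, so only one $k_i$ is positive.
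\end{proof}

A \emph{pair} consists of two nonzero $\C$-subspaces $P_1,P_2$ of $\C(V)$ with $P_1P_2\subseteq\langle F\rangle$. We identify it with $(\eta P_1,\eta^{-1}P_2)$ for nonzero $\eta\in\C(V)$. Put $P^*=\{u\in\C(V):uP\subseteq\langle F\rangle\}$. A pair is \emph{maximal} if $P_1=P_2^*$ and $P_2=P_1^*$. Every pair is contained in the maximal pair $(P_1^{**},P_1^*)$.

\begin{proposition}\label{prop:pairs}
Let $(P_1,P_2)$ be a maximal pair. There are a decomposition $[n]=N_1\sqcup N_2\sqcup N_3$, subspaces $R_i\subseteq F_{N_i}$ for $i=1,2$, a function $h\in F_{N_3}$, and linear isomorphisms $\iota_i\colon P_i\to R_i$ with the following properties.
\begin{enumerate}
\item $u_1u_2=\langle\iota_1u_1\otimes\iota_2u_2\otimes h\rangle$ for all $u_i\in P_i$.
\item For each $i$, the multilinear polynomials in $(p_v)_{v\in N_i}$ given by $R_i$ have no common factor.
\item The space $L=R_1\otimes R_2\otimes h$ is stable, and each $g\in G$ acts on it as $g_1\otimes g_2$ for some $g_i\in\GL(R_i)$.
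\end{enumerate}
\end{proposition}

\begin{proof}
Rescale the pair so that $P_1\subseteq\Lambda$ and its elements have no common factor. Since $\Lambda$ is factorial, also $P_2\subseteq\Lambda$. For nonzero $u_i\in P_i$, the Newton polytope of $u_1u_2$ is the Minkowski sum of those of $u_1$ and $u_2$. It lies in the convex hull of the $a_j$. By Lemma~\ref{lem:lattice}, the product of any monomial of $u_1$ with any monomial of $u_2$ lies in $\langle F\rangle$. By maximality, $P_1$ and $P_2$ are spanned by monomials.

After a further rescaling by a monomial we have $1\in P_2$. Then $P_1$ is spanned by some of the $t^{a_j}$, and it determines $P_2$. So there are only finitely many maximal pairs. The group $G$ permutes them. It is generated by one-parameter subgroups, which are divisible and hence act trivially on any finite set. Thus for each $g\in G$ there is an $\eta$ with $gP_1=\eta P_1$ and $gP_2=\eta^{-1}P_2$. This shows that (3) follows from (1).

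For nonzero $u_i\in P_i$, the product $\rho(u_1)\rho(u_2)$ is a nonzero multilinear polynomial. So $\rho$ is injective on $P_i$. Choose rational functions $\alpha_i$ such that $R_i=\alpha_i^{-1}\rho(P_i)$ consists of polynomials with no common factor, and put $\iota_i=\alpha_i^{-1}\rho$. No irreducible polynomial divides all of $R_1R_2$, so $h=\alpha_1\alpha_2$ is a polynomial. Every nonzero product $f_1f_2h$ with $f_i\in R_i$ is multilinear, so its three factors are multilinear in complementary sets of the $p_v$. Varying one factor at a time shows that these sets do not depend on $f_1$ or $f_2$. This proves (1) and (2).
\end{proof}

\textbf{The context map of a toric variety.} Let $\delta_{v,a}$ denote multiplication by the indicator of $X_v=a$. Call a stable subspace $W$ \emph{$v$-split} if each $\delta_{v,a}W$ is a stable subspace of $W$. A stable subspace $W'$ of a $v$-split space $W$ is again $v$-split. Indeed, distributivity gives $W'=\bigoplus_a(W'\cap\delta_{v,a}W)$, and so $\delta_{v,a}W'=W'\cap\delta_{v,a}W$.

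Let $W(T)$ be the smallest stable subspace containing $F_T$, and define
\begin{equation}\label{eq:sigma}
\sigma(T)=\{v\in[n]: W(T)\text{ is $v$-split}\}.
\end{equation}
Then $v\in\sigma(T)$ if and only if some $v$-split space contains $F_T$. In particular, $T'\subseteq T$ implies $\sigma(T)\subseteq\sigma(T')$. Moreover, $W(T)$ is closed under multiplication by $F_v$ for $v\in\sigma(T)$, so
\begin{equation}\label{eq:closed}
F_{T\cup\sigma(T)}\subseteq W(T).
\end{equation}

Given a block $\beta$, let $y\in\Omega_{A_1}$ and $z\in\Omega_{A_2}$ range over the states with $\supp y\in\Delta_1$ and $\supp z\in\Delta_2$. Let $x(y,z)\in\Omega$ be equal to $y$ on $A_1$, to $z$ on $A_2$, to $1$ on $K$, and to $0$ elsewhere. A \emph{cylinder matrix} for $\beta$ is a matrix $(m_{yz})$ in which $m_{yz}$ is the indicator of the event that $X$ agrees with $x(y,z)$ on some set $D_{yz}\supseteq\supp x(y,z)$. The next result is the main step of the proof.

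\begin{proposition}\label{prop:key}
Suppose that a block $\beta$ has a cylinder matrix of rank at most one on $V$. Then $\beta\leq\beta'$ for some $\cN$-block $\beta'$ that is compatible with the map \eqref{eq:sigma}. If $D_{00}=K$, then $\beta'$ entails $\beta$.
\end{proposition}

\begin{proof}
\emph{Step 1: construction of $\beta'$.} The spans of the $\langle m_{y0}\rangle$ and of the $\langle m_{0z}\rangle/\langle m_{00}\rangle$ form a pair. Enlarge it to a maximal pair and apply Proposition~\ref{prop:pairs}. We obtain
\[
m_{yz}=f_y\otimes f'_z\otimes h,\qquad f_y\in R_1,\quad f'_z\in R_2.
\]
A cylinder function is a tensor product of $n$ functions of one variable, and these are unique up to scalars. So we may take $h$ to be a cylinder function on $K'=D_{00}\cap N_3$.

Let $v\in A_1$, and let $y$ be $1$ at $v$ and $0$ elsewhere. The $v$-th factor of $m_{y0}$ is the indicator of $X_v=1$. That of $m_{00}$ is constant or is the indicator of $X_v=0$. Their factors outside $N_1$ are proportional, so $v\in N_1$. Thus $A_1\subseteq N_1$, and likewise $A_2\subseteq N_2$.

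Let $U_i\subseteq F_{N_i}$ be the span of the $\Gamma$-translates of $R_i$. The space
\[
U=\sum_{\gamma\in\Gamma}\gamma L=U_1\otimes U_2\otimes F_{K'}
\]
is stable. It contains $m_{yz}$, and hence it contains $F_{D_{yz}}$. Put $\Delta_i'=\{T\subseteq N_i:F_T\subseteq U_i\}$ and $\beta'=(\Delta_1',\Delta_2',K')$. Comparing tensor factors gives
\begin{equation}\label{eq:faces}
T\text{ is a face of }\beta'\iff F_T\subseteq U.
\end{equation}
Every face of $\beta$ lies in some $D_{yz}$, so it is a face of $\beta'$. Since $A_i\subseteq N_i$, we also have $\Delta_i\subseteq\Delta_i'$. Hence $\beta'$ is a block and $\beta\leq\beta'$. If $D_{00}=K$, then $K'\subseteq K$.

\smallskip
\emph{Step 2: $\beta'$ is an $\cN$-block.} Let $T=T_1\cup T_2\cup T_3$ be a mixed face of $\beta'$. For $f\in F_{N_1}$, let $\bar f$ be the restriction of its multilinear polynomial to the affine space on which each $p_v$ has sum one. The polynomials $\bar f$, $f\in R_1$, have no common factor, since such a factor would homogenize to one excluded by Proposition~\ref{prop:pairs}(2). On this affine space consider the operators
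\[
\partial=\prod_{v\in T_1}\Bigl(\frac{\partial}{\partial p_v(j_v)}-\frac{\partial}{\partial p_v(k_v)}\Bigr),\qquad j_v\neq k_v.
\]
They are permuted by $\Gamma$, and they do not annihilate $F_{T_1}\subseteq U_1$. So $\partial\bar\varphi\neq0$ for one of these operators and some $\varphi\in R_1$.

There is a $\psi\in R_1$ with $\bar\psi\,\partial\bar\varphi-\bar\varphi\,\partial\bar\psi\neq0$. Otherwise $\bar\varphi$ would divide $\bar\psi\,\partial\bar\varphi$ for all $\psi$. It would then divide $\partial\bar\varphi$, which has smaller degree. Choose positive distributions $q_v$, $v\in N_1$, at which this polynomial is nonzero, and put
\[
f=\bar\psi(q)\varphi-\bar\varphi(q)\psi\in R_1.
\]
Then $\E_qf=0$ and $\partial\bar f(q)\neq0$. The functional $f\mapsto\partial\bar f(q)$ vanishes on $F^q_{T'}$ for every $T'\subseteq N_1$ other than $T_1$. So $f$ has a nonzero $T_1$-component at $q$.

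In the same way, choose $q_v$ for $v\in N_2$ and a function $f'\in R_2$ with mean zero and nonzero $T_2$-component. Take any positive $q_v$ for $v\in N_3$. The cylinder function $h$ has a nonzero component for every subset of $K'$. Hence $f\otimes f'\otimes h$ has a nonzero $T$-component at $q$. By Proposition~\ref{prop:pairs}(1), the quadric
\[
\E_p(f\otimes f'\otimes h)\,\E_p(m_{00})-\E_p(f\otimes f_0'\otimes h)\,\E_p(f_0\otimes f'\otimes h)
\]
vanishes on $V$. Its differential at $q$ is $\E_q(m_{00})\,f\otimes f'\otimes h$, and $\E_q(m_{00})>0$. By (V3), $T\in\cN$.

\smallskip
\emph{Step 3: an operation on stable subspaces.} For $W\subseteq F$, let $\ell(W)\subseteq F_{N_1}$ be the smallest subspace with $W\subseteq\ell(W)\otimes F_{N_2\cup N_3}$. Put
\[
W^+=\ell(W)\otimes U_2\otimes F_{K'}.
\]
This operation commutes with sums, with $\Gamma$, and with $\delta_{v,a}$ for $v\in N_1$. We claim that $W^+$ is stable whenever $W\subseteq U$ is stable.

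By distributivity, $W=\sum_\gamma(W\cap\gamma L)$. So we may assume that $W\subseteq\gamma L$, and then that $W\subseteq L$. If $g\in G$ acts on $L$ as $g_1\otimes g_2$, then $g_1\ell(W)=\ell(gW)=\ell(W)$. Hence $\ell(W)\otimes R_2\otimes h$ is stable. The space $W^+$ is the sum of its translates under relabelings of the variables in $N_2\cup N_3$. This proves the claim.

\smallskip
\emph{Step 4: compatibility.} Let $T=T_1\cup T_2\cup T_3$ be a face of $\beta'$. Then $W(T)\subseteq U$, so \eqref{eq:closed} and \eqref{eq:faces} give (C1). In particular, $\sigma(T)\subseteq A_1'\cup A_2'\cup K'$. For $c\in\Omega_{K'}$, the space $U_1\otimes U_2\otimes\one_c$ is a sum of translates of $L$, so it is stable. Thus $U$ is $v$-split for all $v\in K'$, and $K'\subseteq\sigma(T)$.

By symmetry, it remains to show for $v\in A_1'$ that $v\in\sigma(T)$ if and only if $v\in\sigma(T_1)$. One direction follows from $T_1\subseteq T$. For the other, suppose that $W=W(T_1)\subseteq U$ is $v$-split. By Step~3, each $\delta_{v,a}W^+=(\delta_{v,a}W)^+$ is a stable subspace of $W^+$. So $W^+$ is $v$-split. It contains $F_{T_1}\otimes F_{T_2}\otimes F_{K'}\supseteq F_T$, and therefore $v\in\sigma(T)$. This proves (C2).
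\end{proof}

We apply Proposition~\ref{prop:key} twice: first to the statements of $J$, and then to the maximal blocks.

\begin{proposition}\label{prop:converse}
Under \textup{(V1)--(V3)}, the family $\cN$ is coherent, every statement of $J$ is entailed by a block in $\fB(\cN)$, and $V=V_{\fB(\cN)}$.
\end{proposition}

\begin{proof}
For a statement $s\in J$, take the cylinder matrix with $D_{yz}=\supp x(y,z)$. It is a matrix of the form \eqref{eq:ci} with $c=(1,\dots,1)$, so it has rank at most one on $V$. Hence $s$ is entailed by an $\cN$-block $\beta_s$ compatible with $\sigma$. The set $\fB=\{\beta_s:s\in J\}$ has null family $\cN$. By Proposition~\ref{prop:construction}, $V_\fB$ is irreducible of dimension $d(\cN)$, and $\Seg\subseteq V_\fB\subseteq V(I_J)$.

Choose a positive product distribution $q$ at which no $b_i$ vanishes. It is a smooth point of $V$, so $\dim V=d(\cN)$ by (V3). The scheme defined by $I_J$ contains $V$, and its tangent space at $q$ has dimension $d(\cN)$ by Lemma~\ref{lem:tangent}. So it is smooth at $q$ of that dimension. Both $V$ and $V_\fB$ must be its unique component through $q$. Thus $V=V_\fB$.

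Now let $\beta\in\fB(\cN)$. The functions $e_{x(y,z)}$ form a cylinder matrix for $\beta$. On $\cM_\fB$ we have $\lambda_T=0$ for all $T\in\cN$, so by \eqref{eq:difference} this matrix has rank at most one on $V$. Proposition~\ref{prop:key} and maximality show that $\beta$ itself is compatible with $\sigma$. Hence $\cN$ is coherent. Proposition~\ref{prop:construction} gives the same parametrization for $\fB$ and $\fB(\cN)$, so $V=V_{\fB(\cN)}$.

Finally, choose $\beta\in\fB(\cN)$ with $\beta_s\leq\beta$. By \eqref{eq:sandwich}, the conditioning set of $\beta$ lies in $\sigma(\emptyset)$, and hence in the union of the three vertex sets of $\beta_s$. It is disjoint from the first two of these, so it lies in the conditioning set of $\beta_s$. Thus $\beta$ entails $\beta_s$, and hence $s$.
\end{proof}

\begin{theorem}\label{thm:main2}
Let $J$ be a list of statements and let $\cN=\cN(J)$. The following are equivalent.
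\begin{enumerate}
\item[(a)] $\cM_J$ is toric.
\item[(b)] $\cN$ is coherent and $\cM_J=\cM_{\fB(\cN)}$.
\item[(c)] $\cN$ is coherent, every statement of $J$ is entailed by a block in $\fB(\cN)$, and $V_J$ is irreducible.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:converse} with $V=V_J$ shows that (a) implies (c). Assume (c). Then $V_{\fB(\cN)}\subseteq V_J$. The first variety has dimension $d(\cN)$ by Proposition~\ref{prop:construction}. The second is irreducible and has dimension at most $d(\cN)$ by Lemma~\ref{lem:tangent}. So they are equal, which gives (b). Proposition~\ref{prop:construction} shows that (b) implies (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assignment is well defined by Lemma~\ref{lem:tangent}. By Theorem~\ref{thm:main2}(b), it is injective on toric models and its values are coherent. If $\cN$ is coherent, then $\cM_{\fB(\cN)}$ has null family $\cN$, and by Proposition~\ref{prop:construction} it is toric with parametrization \eqref{eq:param}.
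\end{proof}

The argument also applies to the ideal $I_J$, which is often not prime.

\begin{corollary}\label{cor:binomial}
If $I_J$ is generated by binomials after a linear change of variables, then $\cN(J)$ is coherent and every statement of $J$ is entailed by a block in $\fB(\cN(J))$.
\end{corollary}

\begin{proof}
In the new coordinates, $V(I_J)$ meets the torus in a disjoint union of cosets of a subtorus \cite[Section~2]{ES}. The irreducible variety $\Seg$ meets the torus. So exactly one component $V$ of $V(I_J)$ contains $\Seg$, and it is toric. By uniqueness, $V$ is $\Gamma$-invariant. For $T\notin\cN(J)$, consider the multiples of the points $(1+\varepsilon f)q$ from the proof of Lemma~\ref{lem:tangent}, with $q$ and $f\in F^q_T$ both varying. Their Zariski closure is irreducible, contains $\Seg$ and lies in $V(I_J)$. It therefore lies in $V$. That proof now gives (V3), and Proposition~\ref{prop:converse} applies.
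\end{proof}

\section{Applications to Graphical Models}\label{sec:applications}

The \emph{model of a graph} is $\cM_J$, where $J$ is the list of all its separation statements. We follow \cite{RS} for ancestral graphs and \cite{Fry,Lau} for chain graphs. A path $(a,v,b)$ is \emph{unshielded} if $a$ and $b$ are not adjacent. It is a \emph{collider} if both edges have an arrowhead at $v$, and a \emph{non-collider} otherwise.

The \emph{skeleton} of a list $J$ is the undirected graph whose edges are the pairs outside $\cN(J)$. It has no edge between the sets $A_1$ and $A_2$ of an $\cN(J)$-block. In a maximal ancestral graph or a chain graph, two vertices can be separated exactly when they are not adjacent. So there the skeleton is the underlying undirected graph.

\begin{lemma}\label{lem:obstruction}
Let $\cM_J$ be toric, let $\sigma$ be a context map of $\cN(J)$, and put $S=\sigma(\emptyset)$.
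\begin{enumerate}
\item If $(a,v,b)$ is a path in the skeleton and $\{a,v,b\}\in\cN(J)$, then $v\in S$.
\item If $a\ind b\mid Z$ belongs to $J$, then every path from $a$ to $b$ in the skeleton with interior in $S$ meets $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $\{a,v,b\}$ is a mixed face of a maximal block. No edge joins $A_1$ to $A_2$, so $v\in K\subseteq S$. In (2), Theorem~\ref{thm:main2} gives a maximal block with $a\in A_1$, $b\in A_2$ and $K\subseteq Z$. By \eqref{eq:sandwich}, a path with interior in $S\setminus Z$ would lie in $A_1\cup A_2$. One of its edges would join $A_1$ to $A_2$.
\end{proof}

\textbf{Two-layer graphs.} An undirected graph and a set $S\subseteq[n]$ determine a two-layer graph. Its \emph{layer statements} are
\[
A\ind B\mid S\setminus(A\cup B),\qquad\text{where no edge joins $A$ to $B$.}
\]

\begin{lemma}\label{lem:twolayer}
A two-layer graph is a maximal ancestral graph. Its model is defined by the layer statements, and it is toric, with parametrization \eqref{eq:param} for the constant map $\sigma=S$.
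\end{lemma}

\begin{proof}
There are no arrowheads at vertices of $S$ and no tails at the other vertices, so the graph is ancestral. The interior vertices of a path are non-colliders if they lie in $S$, and colliders without children otherwise. So a path is $m$-connecting given $K$ exactly when its interior lies in $(S\setminus K)\cup(K\setminus S)$. It follows that layer statements are separations, and in particular that the graph is maximal.

Conversely, let $K$ separate $A$ from $B$, and put $Y=A\cup B\cup(S\setminus K)\cup(K\setminus S)$. No path inside $Y$ joins $A$ to $B$. Let $A'$ be the union of the components of the induced graph on $Y$ that meet $A$. Then $A'\ind Y\setminus A'\mid S\cap K$ is a layer statement that entails $A\ind B\mid K$. Layer statements are compatible with the constant map $S$, so Proposition~\ref{prop:construction} applies.
\end{proof}

\textbf{Compositional models.} A model satisfies the \emph{composition axiom} if $A\ind B\cup B'\mid K$ is valid on it whenever $A\ind B\mid K$ and $A\ind B'\mid K$ are.

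\begin{proof}[Proof of Theorem~\ref{thm:graphs}(1)]
One direction is Lemma~\ref{lem:twolayer}. Let $\cM_J$ be toric and satisfy composition. Form the two-layer graph of its skeleton and $S=\sigma(\emptyset)$. The maximal blocks define $\cM_J$. By composition, so do the corresponding statements $A_1\ind A_2\mid K$. These are layer statements by \eqref{eq:sandwich}.

It remains to show that every layer statement is valid. We use induction on $|A|+|B|$. A nonadjacent pair $\{a,b\}$ is a mixed face of a maximal block, and the statement $A_1\ind A_2\mid K$ of that block yields $a\ind b\mid S\setminus\{a,b\}$. For the inductive step we may assume $|B|\geq2$. If $B$ meets both $S$ and its complement, apply contraction to the layer statements for $(A,B\cap S)$ and $(A,B\setminus S)$. Otherwise split $B$ into two nonempty parts. Apply intersection to their layer statements if $B\subseteq S$, and composition if $B\cap S=\emptyset$.
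\end{proof}

\textbf{Ancestral graphs.} Maximal ancestral graphs encode the conditional independences of directed acyclic graphs with hidden and selection variables \cite{RS}. They include all undirected, bidirected and directed acyclic graphs. We use the following result of Ali, Richardson and Spirtes \cite[Theorem~3.7]{ARS}: two maximal ancestral graphs have the same separations if and only if they have the same adjacencies and the same colliders with order. Here the unshielded triples have order $0$. A triple $(q_k,b,y)$ acquires a higher order from a discriminating path $(x,q_1,\dots,q_k,b,y)$ whose colliders at $q_1,\dots,q_k$ have lower order. On such a path, $k\geq1$, the vertices $x$ and $y$ are not adjacent, and each $q_i$ is a collider and a parent of $y$.

\begin{proof}[Proof of Theorem~\ref{thm:graphs}(2)]
Suppose that the model is toric. Let $(a,v,b)$ be unshielded, and let $Z$ separate $a$ from $b$. If the triple is a non-collider, then $v\in Z$. So $\{a,v,b\}\in\cN(J)$, and $v\in S$ by Lemma~\ref{lem:obstruction}(1). If it is a collider, then $v\notin Z$, and $v\notin S$ by Lemma~\ref{lem:obstruction}(2). So no vertex plays both roles.

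Conversely, suppose that no vertex of $\cG$ plays both roles. Let $C$ be the set of middle vertices of unshielded colliders. Let $\cG'$ be the two-layer graph with the same adjacencies and with $S=[n]\setminus C$. In both graphs, an unshielded triple is a collider exactly when its middle lies in $C$. Neither graph has a triple of order $1$: the vertex $q_1$ of its discriminating path would be the middle of an unshielded collider and of the unshielded non-collider $(x,q_1,y)$. So neither has a triple of positive order. By the cited theorem, $\cG$ and $\cG'$ have the same model, which is toric by Lemma~\ref{lem:twolayer}.
\end{proof}

\textbf{Chain graphs.} A \emph{complex} in a chain graph is an induced path $a\to v_1-\dots-v_k\leftarrow b$ with $k\geq1$. Frydenberg \cite[Theorem~5.6]{Fry} proved that chain graphs with the same adjacencies and the same complexes have the same model.

\begin{proof}[Proof of Theorem~\ref{thm:graphs}(3)]
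Nonadjacent vertices $a,b$ are separated by the set $Z$ of all other vertices anterior to $a$ or $b$. This set contains the middle of every unshielded non-collider $(a,v,b)$. It contains no interior vertex of a complex from $a$ to $b$. Suppose that the model is toric. By Lemma~\ref{lem:obstruction}, the middle of every unshielded non-collider lies in $S$, and every complex has an interior vertex outside $S$. For $k=1$ this gives the condition in (2). For $k\geq2$ every interior vertex is the middle of an unshielded non-collider, so there is no such complex.

Conversely, assume both conditions. Define $C$ as in the previous proof and put $S=[n]\setminus C$. Let $a\to v\leftarrow b$ be unshielded, and suppose that $v\to w$ or $v-w$. The non-colliders $(a,v,w)$ and $(b,v,w)$ must be shielded. Since there is no partially directed cycle, we get $a\to w\leftarrow b$, so $w\in C$. Thus all edges between $S$ and $C$ point into $C$.

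Make all edges inside $S$ undirected, and orient the undirected edges inside $C$ by a total order. The result $\cG'$ is a chain graph. In both graphs the complexes are exactly the unshielded triples with middle in $C$, so the models agree. The graph $\cG'$ is also ancestral. For its anterior subgraphs, the moral graph and the augmented graph coincide. Since $m$-separation is separation in these augmented graphs \cite[Theorem~3.18]{RS}, the two separation criteria agree on $\cG'$. So $\cG'$ is a maximal ancestral graph, and the proof of (2) applies to it.
\end{proof}

\begin{example}
For all state spaces, the model of $1\to2\leftrightarrow3\leftarrow4$ is toric, while the model of the chain graph $1\to2-3\leftarrow4$ is not. Adding a vertex $5$ and the edge $2\to5$ to the first graph gives a model that is not toric, because $(1,2,3)$ is an unshielded collider and $(1,2,5)$ is an unshielded non-collider.
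\end{example}

\subsection{Discussion}

The coordinates in \eqref{eq:param} are positive on the open simplex. So a toric conditional independence model lies in the dense torus orbit of its variety, and it is smooth at every positive distribution. Its vanishing ideal is, after the change of variables, the ideal of the log-linear model in which the interactions indexed by $\cN$ vanish.

Theorem~\ref{thm:main} lists all the toric models. For a model presented by an arbitrary list $J$, Theorem~\ref{thm:main2}(c) leaves one condition that is not combinatorial, namely the irreducibility of $V_J$. When the other two conditions hold, the component of $V(I_J)$ through the positive product distributions is the toric variety $V_{\fB(\cN)}$. What remains is whether $J$ has positive solutions on other components. We do not decide this in general, and Theorem~\ref{thm:graphs} needs no such hypothesis.

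Lemma~\ref{lem:lattice} and Proposition~\ref{prop:pairs} hold for every toric variety that contains $\Seg$. The later steps also use invariance under $\Gamma$ and the fact that the model is defined by rank conditions. Context-specific independence models lack the first property, and models with Verma constraints lack the second.

\begin{question}
Is every toric context-specific independence model, and every toric nested Markov model, log-linear in a basis consisting of probabilities of events?
\end{question}

\end{document}
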